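\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bs}{\mathbb S}
\newcommand{\co}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Zeta-values of singular and open arithmetic schemes]{Zeta-values of singular and open arithmetic schemes and the equivariant Tamagawa number conjecture}
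\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flach and Morin conjectured a formula for the leading Taylor coefficient of the Zeta function of a proper regular arithmetic scheme at an integer. They proved it equivalent to the Tamagawa number conjecture for smooth projective schemes over a number ring, under a semisimplicity hypothesis. We extend their fundamental line to all separated schemes of finite type over $\bz$ and prove the equivalence in this generality, at all integers and all primes, without semisimplicity and without resolution of singularities in positive or mixed characteristic. We also prove it equivariantly for Galois covers with any finite group, at every prime at which the cover is tame. As a consequence the formula holds at all integers for every scheme built from projective spaces over finite fields and abelian number rings.
\end{abstract}
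\maketitle

\section{Introduction}

Lichtenbaum \cite{Li} proposed that Weil-\'etale cohomology should determine the leading Taylor coefficient $\zeta^*(\X,n)$ at every integer $n$ for every \emph{arithmetic scheme} $\X$, by which we mean a separated scheme of finite type over $\bz$. Flach and Morin \cite{FM} made this precise for $\X$ regular and proper. In the form it takes in \cite{FM2,Mo}, their conjecture says that $\zeta^*(\X,n)^{-1}$ generates the fundamental line
\begin{equation}\label{line}
\Delta(\X/\bs,n)={\det}_\bz R\Gamma_{W,c}(\X,\bz(n))\otimes{\det}_\bz R\Gamma(\X,L\Omega^{<n}_{\X/\bs}),
\end{equation}
which is trivialized over $\br$ by regulators, heights and periods. Here $L\Omega^{<n}_{\X/\bs}$ is Morin's variant of the derived de Rham complex modulo the Hodge filtration.

The main theorem of \cite[\S5.6]{FM} concerns smooth projective schemes over a number ring. It states that their conjecture is equivalent to the Tamagawa number conjecture \cite{BK,FPR}, if the operators $1-\varphi$ on crystalline cohomology are semisimple at zero. The conjecture in \cite{FM} involves a correction factor defined by $p$-adic Hodge theory. Flach, Krause and Morin \cite{FKM} computed this factor for such schemes, and so identified the two forms of the conjecture. Singular or open schemes have been treated in characteristic $p$ under resolution of singularities \cite{Ge}, for $n<0$ \cite{Bes}, and in dimension one for $n=0,1$ \cite{AM}. Over finite fields semisimplicity can be avoided, see for instance \cite{Mon}. In general the obstacle for $n>0$ is the second factor of (\ref{line}): the de Rham complex of a singular or open scheme is usually not perfect.

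In this article $\X$ is any arithmetic scheme, $n$ any integer and $p$ any prime. An \emph{lci compactification} of $\X$ is a closed immersion $\cZ\to\cP$ of proper derived schemes over $\bz$, each locally cut out by finitely many equations in a smooth $\bz$-scheme, with an isomorphism $(\cP\setminus\cZ)_{red}\cong\X_{red}$. Every quasi-projective $\X$ has one: take the derived zero schemes of homogeneous equations for its closure and its boundary. A proper local complete intersection, for example a proper regular scheme, is its own lci compactification. Relative syntomic and de Rham cohomology give a lattice
\begin{equation}\label{lattice}
\Delta(\cP,\cZ;n)_p={\det}_{\bz_p}R\Gamma_c(\cP,\cZ;\bz_p(n))\otimes{\det}_{\bz_p}R\Gamma(\cP,\cZ;L\Omega^{<n}_{-/\bs})_{\bz_p}
\end{equation}
in a $\bq_p$-line $\Delta_p(\X,n)$ which only depends on $\X$. In the situation of \cite[\S5.6]{FM} this is the $p$-completion of (\ref{line}). The Bloch-Kato exponential gives an isomorphism
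\[\vartheta_p:\Delta_p(\X,n)\cong{\det}_{\bq_p}R\Gamma_c(\X[1/p],\bq_p(n)).\]
Our first result is unconditional.

\begin{thm}\label{thmA}
For every lci compactification of $\X$ one has
\begin{equation}\label{key}
\vartheta_p\bigl(\Delta(\cP,\cZ;n)_p\bigr)={\det}_{\bz_p}R\Gamma_c(\X[1/p],\bz_p(n)).
\end{equation}
There is a unique family of lattices $\Delta(\X/\bs,n)_p\subset\Delta_p(\X,n)$, indexed by all arithmetic schemes, with the following properties.
\begin{itemize}
\item[a)] $\Delta(\X/\bs,n)_p=\Delta(\cP,\cZ;n)_p$ for every lci compactification of $\X$.
\item[b)] $\Delta(\X/\bs,n)_p=\Delta(\Y/\bs,n)_p\otimes\Delta((\X\setminus\Y)/\bs,n)_p$ for every closed subscheme $\Y\subseteq\X$.
\end{itemize}
\end{thm}

Neither special value conjecture can be stated without the usual conjectures on real and $p$-adic regulators. We recall these in section \ref{assumptions} as ${\bf B}(\X,n)$ and ${\bf L}_p(\X,n)$. Together with the meromorphic continuation of $\zeta(\X,s)$ to $s=n$ they are our \emph{standard assumptions}. They give a trivialization $\vartheta_\infty$, and Conjecture ${\bf W}_p(\X,n)$ asserts that $\vartheta_\infty(\zeta^*(\X,n)^{-1})$ generates $\Delta(\X/\bs,n)_p$. We write ${\bf T}_p(\X,n)$ for the $p$-part of the Tamagawa number conjecture for the motive with compact support of $\X$, twisted by $n$.

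\begin{thm}\label{thmB}
For every arithmetic scheme satisfying the standard assumptions, ${\bf W}_p(\X,n)$ is equivalent to ${\bf T}_p(\X,n)$.
\end{thm}

Now let a finite group $G$ act freely on $\X$. An equivariant lci compactification is \emph{tame at $p$} if the inertia groups of the points of $\cP_{\bF_p}$ have order prime to $p$. Such a compactification exists if $\X$ is projective, or if $\X$ is quasi-projective and $p\nmid|G|$.

\begin{thm}\label{thmC}
If $(\cP,\cZ)$ is tame at $p$, then both complexes in (\ref{lattice}) are perfect over $\bz_p[G]$ and (\ref{key}) holds over $\bz_p[G]$. Under the standard assumptions, the equivariant form of ${\bf W}_p(\X,n)$ is therefore equivalent to the equivariant Tamagawa number conjecture, in the sense of Burns and Flach \cite{BF}, for the Artin $L$-functions of $\X\to\X/G$.
\end{thm}

Let $\mathcal C$ be the smallest class of arithmetic schemes which contains all $\mathbb P^m_{\bF_q}$ and all $\mathbb P^m_{\co_F}$ with $F/\bq$ abelian, and which contains the third of $\X$, $\Y$, $\X\setminus\Y$ whenever $\Y\subseteq\X$ is closed and it contains two of them. It includes toric schemes, Schubert schemes, split reductive groups, unions of linear subschemes of $\mathbb A^N_\bz$ and their complements, and all nilpotent thickenings of these.

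\begin{cor}\label{corD}
For $\X\in\mathcal C$, the standard assumptions and ${\bf W}_p(\X,n)$ hold for all $n$ and all $p$.
\end{cor}

Some comments on the scope and the method are in order.
\begin{itemize}
\item[1)] For singular $\X$ we construct the determinant of Weil-\'etale cohomology prime by prime, and not a complex of abelian groups. This suffices for the special value conjecture. The Euler factors and local conditions in ${\bf T}_p(\X,n)$ are those of the fibres of $\X$. Section \ref{earlier} compares them with those of \cite{FPR}.
\item[2)] Theorem \ref{thmC} says nothing at wild primes. There (\ref{lattice}) is in general not defined over $\bz_p[G]$, as Noether's theorem on normal integral bases already shows for number rings and $n=1$.
\item[3)] Everything rests on a local statement, Theorem \ref{local}. We enlarge prismatic cohomology in two steps so that Frobenius becomes completely continuous, and each step changes the syntomic and the de Rham complex by the same finite complex. We then deform $1-\varphi$ to $1-t\varphi$ and use that a unit on a large $p$-adic disc is almost constant on the unit disc. The enlargement resembles the change of radius of convergence in \cite{CN}, and the use of $t$ goes back to Dwork \cite{Dw}. On the way we reprove the weight $n$ Beilinson fibre square of \cite{AMMN}; see also \cite{FKM}.
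\end{itemize}

Section \ref{sec2} constructs the exponential map and section \ref{sec3} computes its determinant. Section \ref{sec4} defines the fundamental line. In section \ref{sec5} we prove the results above and relate them to earlier formulations.

\section{Syntomic cohomology and the exponential map}\label{sec2}

In this section and the next, $p$ and $n$ are fixed and $\nu=\max(n,0)$.

\subsection{Notations}\label{notations}
Complexes are objects of derived $\infty$-categories, exact triangles are fibre sequences, and $[C\to C']$ denotes a mapping fibre. Derived schemes are of finite type and have bounded coherent structure sheaf. For a contravariant functor $F$ and a morphism $Z\to X$ we put $F(X,Z)=[F(X)\to F(Z)]$.

For an animated ring $A$ let $D_A\{n\}$ be its twisted absolute prismatic cohomology, with Nygaard filtration $N^\bullet$. Let $\dR_A$ be its $p$-completed derived de Rham complex over $\bz$, with Hodge filtration $F^\bullet$. We use the following results of \cite{BMS}, \cite[\S5]{AMMN} and \cite[\S\S5.4, 5.5, 7.4]{BL}.
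\begin{itemize}
\item[(P1)] Syntomic cohomology of the $p$-completion is $\bz_p(n)(\hat A)=[N^nD_A\{n\}\xrightarrow{1-\varphi}D_A\{n\}]$. This complex does not change if $D_A\{n\}$ is completed for $N^\bullet$.
\item[(P2)] One has $\dR_A\simeq D_{A\otimes^L\bF_p}$, the derived crystalline cohomology, with Frobenius $\phi$. Reduction modulo $p$ gives a filtered map $\gamma:N^\bullet D_A\{n\}\to F^\bullet\dR_A$ with $\gamma\varphi=p^{-n}\phi\gamma$.
\item[(P3)] The fibre of $\gamma:D_A\{n\}/N^j\to\dR_A/F^j$ has a natural finite filtration with graded pieces $\wedge^iL_{A/\bz}\otimes^L\bz_p/k\,[-i-1]$, for $i\geq0$, $k\geq1$ and $i+k<j$.
\item[(P4)] The functors $\bz_p(n)$, $D\{n\}/N^j$ and $F^j\dR$ satisfy Zariski and quasisyntomic descent, and commute with sifted colimits in $p$-complete complexes.
\end{itemize}
The $p$-completion of $L\Omega^{<n}_{A/\bs}$ is $D_A\{n\}/N^n$ \cite[\S1.1]{Mo}.

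Let $F$ be a functor from $p$-torsion free quasiregular semiperfectoid rings to $p$-complete complexes. We extend it to polynomial $\bz$-algebras by right Kan extension, then to animated rings by $p$-completed sifted colimits, then to derived schemes by taking the limit over affine open subschemes. The resulting functor $F\mapsto F(X)$ is exact, $\bz_p$-linear and natural in $X$. It gives the usual values for the functors in (P4). So it is enough to make constructions on these rings.

\subsection{Three lattices}\label{three}
Let $A$ be $p$-torsion free and quasiregular semiperfectoid. Then $D=D_A$ is a discrete ring with a Frobenius lift $\phi$, and $D$ and all $D/N^j$ are $p$-torsion free \cite[\S12]{BS}. Choose a $p$-torsion free perfectoid ring mapping onto $A$. It provides a basis $e$ of $D\{n\}$, a generator $d$ of the prismatic ideal and an element $\xi\in N^1D$ such that
\begin{equation}\label{basic}
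d=\phi(\xi)\in\xi^p+pD^\times,\qquad\phi(N^jD)\subseteq d^jD,\qquad\varphi(xe)=\phi(x)d^{-n}e.
\end{equation}

\begin{defn}
For $a\in\{2,3,\infty\}$ let $B_a$ be the completion of
\[\sum_{j\geq0}p^{-\lfloor j/a\rfloor}N^jD\{n\}\subseteq D\{n\}[1/p]\]
for the filtration induced by $N^\bullet D\{n\}[1/p]$.
\end{defn}

Thus $B_\infty\subseteq B_3\subseteq B_2$ are $p$-complete and $p$-torsion free, and $B_\infty$ is the Nygaard completion of $D\{n\}$. The submodule $N^jB_a$ consists of the sums $\sum_{l\geq j}p^{-\lfloor l/a\rfloor}x_le$ with $x_l\in N^lD$, and
\begin{equation}\label{gr}
\mathrm{gr}^j_NB_a=p^{-\lfloor j/a\rfloor}\mathrm{gr}^j_ND\{n\}.
\end{equation}
We write $B^0$ for the ring $B_2$ in the case $n=0$, so that $B_2=B^0e$.

\begin{lem}\label{estimates}
a) One has $d\in p(B^0)^\times$. The last formula in (\ref{basic}) defines a natural map $\varphi:B_2\to p^{-n}B_2$, and $\varphi(N^jB_2)\subseteq p^{\lceil j/2\rceil-n}B_2$ for $j\geq0$.

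b) For $j\geq6\nu+6$ one has $\varphi(N^jB_2)\subseteq B_3$ and $\varphi(N^jB_3)\subseteq B_\infty+N^{j+1}B_3$.
\end{lem}

\begin{proof}
The element $\xi^p/p$ lies in $N^1B^0$, and $B^0$ is complete. Hence $d/p$ is a unit, and $\varphi(p^{-\lfloor l/2\rfloor}N^lDe)\subseteq p^{\lceil l/2\rceil-n}B_2$. Part a) follows by summing over $l$.

Let $l\geq j\geq6\nu+6$ and $x\in N^lD$. Since $d\in pD+N^2D$, we can write
\[\varphi(xe)=\sum_{i=0}^{l-\nu}p^{l-\nu-i}y_ie,\qquad y_i\in N^{2i}D.\]
After division by $p^{\lfloor l/2\rfloor}$ the $i$-th term lies in $p^cN^{2i}B_3$, where
\[c=l-\nu-i-\lfloor l/2\rfloor+\lfloor2i/3\rfloor\geq l/6-\nu-1\geq0.\]
The bound tends to infinity with $l$, so the sum over $l$ converges in $B_3$. This gives the first inclusion in b).

Divide instead by $p^{\lfloor l/3\rfloor}$. The terms with $2i>l$ lie in $N^{l+1}B_3$ by the same estimate. The terms with $2i\leq l$ lie in $B_\infty$, because $l-\nu-i-\lfloor l/3\rfloor\geq l/6-\nu\geq0$. Finally $B_\infty+N^{j+1}B_3$ contains $p^jB_3$, so it is $p$-adically closed. This gives the second inclusion.
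\end{proof}

Fix $j\geq6\nu+6$ and put $P_a=\Cone(1-\varphi:N^jB_a\to B_a)$.

\begin{prop}\label{cones}
For $(a,b)=(\infty,3)$ and $(a,b)=(3,2)$ there is an isomorphism
\[\Cone(P_a\to P_b)\simeq\Cone(B_a/N^j\to B_b/N^j),\]
natural in $A$. The right hand side is a module killed by $p^j$.
\end{prop}

\begin{proof}
Put $V=B_b/B_a$ and $U^l=N^lB_b/N^lB_a\subseteq V$. The left hand side is the cone of $1-\varphi:U^j\to V$ and the right hand side is $V/U^j$. By Lemma \ref{estimates} b) we have $\varphi(U^l)\subseteq U^{l+1}$ for $l\geq j$. The filtration $U^\bullet$ is complete, so $1-\varphi$ is an automorphism of $U^j$.
\end{proof}

\subsection{Comparison with crystalline and rigid cohomology}
Let $\Phi=p^n\varphi$, an endomorphism of $B_2$.

\begin{lem}\label{shift}
There are natural maps $u:B_2\to\dR_A$ and $v:\dR_A\to B_2$ which intertwine $\Phi$ and $\phi$ and satisfy $uv=\phi^2$ and $vu=\Phi^2$. On $D\{n\}$ one has $u=\phi\gamma$.
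\end{lem}

\begin{proof}
By (P2) and base change for prismatic cohomology, $\dR_A=D\hat\otimes_{A_{inf}}A_{cris}$, where $A_{inf}$ and $A_{cris}$ belong to the chosen perfectoid ring. So $\dR_A$ arises from $D$ by adjoining the divided powers of $\xi$ and completing. It is $p$-torsion free \cite[\S8]{BMS}, the element $\gamma(d)/p$ is a unit, and $\epsilon=\gamma(e)$ is a basis with $\phi(\epsilon)=(p/\gamma(d))^n\epsilon$.

Since $\phi\gamma(N^jD)\subseteq p^j\dR_A$, the map $\phi\gamma$ extends to a ring homomorphism $u^0:B^0\to\dR_A$. Since $\phi(\xi)\in pB^0$ has divided powers, $\phi:D\to B^0$ extends to a ring homomorphism $v^0:\dR_A\to B^0$. Put
\[u(xe)=u^0(x)\phi(\epsilon),\qquad v(y\epsilon)=v^0(y)\Phi(e).\]
These are the unique continuous maps with $u=\phi\gamma$ and $v\gamma=\Phi$ on $D\{n\}$, so they are natural. For $x\in D$ the formula for $\phi(\epsilon)$ gives
\[u\Phi(xe)=\phi^2\gamma(xe),\qquad v\phi\gamma(xe)=\Phi^2(xe).\]
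Hence all the asserted identities hold on the image of $D\{n\}$. They hold everywhere by torsion freeness and continuity.
\end{proof}

Now let $X$ be a proper derived scheme over $\bz_p$ with classical special fibre $Y$. Put
\[B=B_2(X)[1/p],\qquad H(X)=\lim(\cdots\xrightarrow{\varphi}B\xrightarrow{\varphi}B).\]

\begin{lem}\label{rigid}
a) For every finite extension $E/\bq_p$ and every $t\in E$, the map $H(X)\otimes E\to B\otimes E$ induces an isomorphism on the cones of $1-t\varphi$.

b) There is a natural isomorphism $H(X)\simeq R\Gamma_{rig}(Y/\bq_p)$ under which $\varphi=p^{-n}\phi$.
\end{lem}

\begin{proof}
a) The first cone is the limit of the second along $\varphi$. On the second, $\varphi$ is homotopic to $t^{-1}$ if $t\neq0$. Both vanish if $t=0$.

b) This is a variant of the familiar relation between crystalline and convergent cohomology \cite{Og}. By Lemma \ref{shift} we have $H(X)=\lim_\phi\dR(X)[1/p]$. There are natural maps
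\[\dR(X)[1/p]\to R\Gamma_{cris}(Y/\bz_p)[1/p]\leftarrow R\Gamma_{conv}(Y/\bq_p).\]
As $Y$ is proper, the last complex is rigid cohomology, which is finite dimensional with bijective Frobenius \cite{Ber,ELS}. It remains to see that both maps become isomorphisms after applying $\lim_\phi$. This is local, so we may assume $Y=V(f_1,\dots,f_r)\subseteq\mathbb A^N_{\bF_p}$. Let $Y_k'$ be the derived zero scheme of the $f_i^{p^k}$, and $Y_k$ its classical truncation.

Frobenius acts as zero on the cotangent complex of an animated $\bF_p$-algebra. Therefore a square-zero extension $A\to A'$ of such algebras has an inverse up to the square of Frobenius. It follows that after $\lim_\phi$ none of the three theories distinguishes $Y$ from $X\otimes^L\bF_p$, $Y_k$ or $Y_k'$. We may thus replace each theory by the limit over $k$ of its values on $Y_k'$, resp.\ $Y_k$.

These values are de Rham complexes of $\mathbb A^N_{\bz_p}$. The coefficients are the completed derived divided power envelope \cite{Mao}, the completed divided power envelope, and the functions on the open tube of $Y$. The element $p$ has divided powers, and $g^p$ is divisible by $p$ whenever $g$ has divided powers. So after inverting $p$ both towers of envelopes are interleaved with the tower of functions on the closed tubes $|f_i|^{p^k}\leq|p|$. The three limits therefore agree.
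\end{proof}

\subsection{The exponential map}
Put $T_p(X)=R\Gamma(X_{\bq_p},L\Omega^{<n})$ and $\bq_p(n)(\hat X)=\bz_p(n)(\hat X)[1/p]$.

\begin{prop}\label{exp}
For every proper derived scheme $X$ over $\bz_p$ there is a natural exact triangle
\begin{equation}\label{exptri}
T_p(X)[-1]\xrightarrow{\exp}\bq_p(n)(\hat X)\to[H(X)\xrightarrow{1-\varphi}H(X)].
\end{equation}
\end{prop}

\begin{proof}
Evaluate on $X$ and invert $p$. The maps $B_\infty/N^i\to B_2/N^i$ become isomorphisms by (\ref{gr}), and so does $P_\infty\to P_2$ by Proposition \ref{cones}. By (P1), $\bq_p(n)(\hat X)$ is then the fibre of the composite
\[N^nB\to B\xrightarrow{1-\varphi}B.\]
The first map has fibre $T_p(X)[-1]$ by (P3) and the finiteness of coherent cohomology. The fibre of the second is given by Lemma \ref{rigid} a).
\end{proof}

\begin{rem}\label{bk}\rm
This is the exponential of Bloch and Kato. Indeed, let $\theta$ denote the projections of $B_2[1/p]$ and of $\dR_A[1/p]$ to $(\dR_A/F^n)[1/p]$. Then $p^{-n}\theta u=\theta\varphi$. So $p^{-n}u$ identifies (\ref{exptri}) with the triangle of the Fontaine-Messing complex, and its restriction to $\bz_p(n)$ is $\gamma$. On perfectoid rings $\gamma$ is Fontaine's map $\bz_p(n)\to A_{cris}$ \cite[\S7.6]{BL}. By naturality and descent from perfectoid rings, (\ref{exptri}) maps to the triangle defined by the fundamental sequence
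\[0\to\bq_p\to B_{cris}\to B_{cris}\oplus B_{dR}/F^0\to0\]
on the Galois cohomology of $R\Gamma(X_{\bar\bq_p},\bq_p(n))$. The outer maps are the period maps.
\end{rem}

\section{The determinant of the exponential map}\label{sec3}

In this section $G$ is a finite group and $\Lambda=\bz_p[G]$. For any ring, $\det$ denotes the universal determinant functor on perfect complexes \cite[\S2]{BF}. The isomorphism classes of its target form $K_0$ and the automorphisms of an object form $K_1$. For $G=1$ it is the usual graded determinant.

Let $C,C'$ be perfect over $\Lambda$. An isomorphism $\det C[1/p]\cong\det C'[1/p]$ is \emph{integral} if it comes from an isomorphism $\det C\cong\det C'$. This means that its class in the relative group $K_0(\Lambda,\bq_p)$ vanishes. If the isomorphism is induced by a map $C\to C'$, this class only depends on the cone of the map.

Let $Z\to X$ be an equivariant morphism of proper derived $G$-schemes over $\bz_p$. Assume that $R\Gamma(X,Z;\wedge^iL)$ is perfect over $\Lambda$ for all $i$. The triangle (\ref{exptri}) and the identity map of $\det H(X,Z)$ give a trivialization
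\begin{equation}\label{triv}
\det\bq_p(n)(\hat X,\hat Z)\otimes\det T_p(X,Z)\cong{\bf 1}.
\end{equation}

\begin{thm}\label{local}
The complexes $\bz_p(n)(\hat X,\hat Z)$ and $(D\{n\}/N^n)(X,Z)$ are perfect over $\Lambda$, and (\ref{triv}) is integral with respect to them.
\end{thm}

\begin{proof}
All functors are evaluated on $(X,Z)$, which we omit from the notation. By (P3) and (\ref{gr}), every $B_a/N^i$ is perfect over $\Lambda$.

The reduced norm identifies $K_1(\bq_p[G])$ with the units of the centre of $\bq_p[G]$, and the image of $K_1(\Lambda)$ is open. Choose $m\geq1$ so that this image contains every central element whose character components are all congruent to $1$ modulo $p^m$. Choose $j\geq\max(6\nu+6,2(m+n))$. By Lemma \ref{estimates} a), the restriction of $\varphi$ to $N^jB_2$ is $p^m\psi$ for a natural map $\psi:N^jB_2\to B_2$.

\emph{Step 1: a family.} Let $\tau$ be a variable and put
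\[P(\tau)=\Cone\bigl(1-\tau\psi:N^jB_2[[\tau]]\to B_2[[\tau]]\bigr).\]
This complex is $\tau$-complete and its reduction modulo $\tau$ is $B_2/N^j$. Hence it is perfect over $\Lambda[[\tau]]$. Since $B_2$ and $N^jB_2$ are $p$-complete, its specialization at $\tau=p^m$ is $P_2$. In particular $P_2$ is perfect.

Put $R=\bz_p[[\tau]][1/p]$ and $t=p^{-m}\tau$. Factoring $1-\tau\psi$ through $1-t\varphi$ gives an exact triangle
\[(B_2/N^j)\otimes R\to P(\tau)[1/p]\to\Cone\bigl(1-t\varphi\mid B_2[[\tau]][1/p]\bigr).\]
The third term is perfect over $R$ because the other two are. It receives a map from the perfect complex $\Cone(1-t\varphi\mid H\otimes R)$. A maximal ideal of $R$ is generated by a distinguished polynomial $f$, and $B_2[[\tau]]/f=B_2\otimes\bz_p[\tau]/f$ by $p$-completeness. So Lemma \ref{rigid} a) says that this map is an isomorphism modulo every maximal ideal. It is therefore an isomorphism. The identity of $\det H$ now gives
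\[\alpha(\tau):\det P(\tau)[1/p]\cong\det\bigl((B_2/N^j)\otimes R\bigr)\]
over $R[G]$, and $\alpha(0)$ is the identity.

\emph{Step 2: $\alpha(p^m)$ is integral.} Since $K_0(\Lambda[[\tau]])=K_0(\Lambda)$, there is an isomorphism
\[\beta(\tau):\det P(\tau)\cong\det\bigl((B_2/N^j)[[\tau]]\bigr)\]
over $\Lambda[[\tau]]$. We normalize it so that $\beta(0)$ is the identity. Then $\alpha(\tau)=w(\tau)\beta(\tau)$, where $w(\tau)\in K_1(R[G])$ and $w(0)=1$.

Let $E/\bq_p$ be a finite splitting field of $G$. Each character component of the reduced norm of $w(\tau)$ is a unit of $\co_E[[\tau]][1/p]$ with constant term $1$. Such a unit lies in $1+\tau\co_E[[\tau]]$. So all components of $w(p^m)$ are congruent to $1$ modulo $p^m$, and $w(p^m)$ comes from $K_1(\Lambda)$. Thus
\[\alpha_2:=\alpha(p^m):\det P_2[1/p]\cong\det(B_2/N^j)[1/p]\]
is integral.

\emph{Step 3: return to $B_\infty$.} By Proposition \ref{cones}, $P_3$ and $P_\infty$ are perfect. Transport $\alpha_2$ along the rational isomorphisms $P_a\to P_2$ and $B_a/N^j\to B_2/N^j$ to obtain $\alpha_3$ and $\alpha_\infty$. At each of the two steps the two maps have isomorphic cones, so they have the same class in $K_0(\Lambda,\bq_p)$. Hence $\alpha_\infty$ is integral.

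By construction $\alpha_\infty$ is induced by the identity of $\det H$ and the triangle
\[(B_\infty/N^j)[1/p]\to P_\infty[1/p]\to\Cone(1-\varphi\mid H).\]
On the perfect complex $N^nB_\infty/N^j$ the first map is the integral map to $P_\infty$ induced by $1-\varphi$, whose cone is $\bz_p(n)[1]$ by (P1). Dividing the first two terms by $N^nB_\infty/N^j$ gives the shift of (\ref{exptri}). So (\ref{triv}) is obtained from $\alpha_\infty$ by cancelling $\det(N^nB_\infty/N^j)$, and it is integral.
\end{proof}

\begin{lem}\label{tame}
Let $(\cP,\cZ)$ be an equivariant lci compactification which is tame at $p$. Then $\cZ_{\bz_p}\to\cP_{\bz_p}$ satisfies the hypothesis of Theorem \ref{local}.
\end{lem}

\begin{proof}
Let $X$ be one of the two schemes. Each $\wedge^iL$ is a perfect complex on $X$, so $C=R\Gamma(X,\wedge^iL)$ is bounded with finitely generated cohomology. A Sylow $p$-subgroup $G_p$ acts freely on the special fibre, hence on $X$ by properness. The quotient $Q=X/G_p$ is a proper derived algebraic space, and \'etale descent gives
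\[C\otimes^L_{\bz_p[G_p]}\bF_p\simeq R\Gamma(Q,\wedge^iL)\otimes^L\bF_p.\]
This is bounded, so $C$ is perfect over the local ring $\bz_p[G_p]$. Finally $C$ is a retract of the complex induced from its restriction to $G_p$.
\end{proof}

\section{The fundamental line of an arithmetic scheme}\label{sec4}

The constructions of this section are functorial. If $G$ acts on $\X$, they can therefore be read with determinants over the group ring.

\subsection{Excision}
Let $F$ be a contravariant functor from proper $\bz$-schemes to complexes. We call it \emph{excisive} if $F(\emptyset)=0$ and $F$ takes abstract blow-up squares to cartesian squares. These functors are the sheaves for the topology generated by abstract blow-ups \cite{Vo}. Let $F^\ex$ be the sheafification of $F$, and put $F^\nil=[F\to F^\ex]$. On a derived scheme, $F^\ex$ is evaluated on the classical truncation.

For an arithmetic scheme $\X$ choose a compactification $\cP$ with boundary $\cZ$, and put
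\[F_c(\X)=F^\ex(\cP,\cZ).\]
This is independent of the choice. A closed subscheme $\Y\subseteq\X$ gives an exact triangle, natural in $F$,
\begin{equation}\label{loc}
F_c(\X\setminus\Y)\to F_c(\X)\to F_c(\Y).
\end{equation}

\begin{lem}\label{sheaf}
Let $F\to F'$ be a map to an excisive functor which is an isomorphism on schemes with smooth generic fibre. Then $F^\ex\simeq F'$.
\end{lem}

\begin{proof}
By Hironaka's theorem every proper scheme is covered by schemes with smooth generic fibre. So the cone $C$ of $F^\ex\to F'$ is excisive, and each of its cohomology classes vanishes on some cover. We show $C(\X)=0$ by induction on the dimension. By excision we may assume $\X$ integral. Any cover of $\X$ admits a map from a modification $\X'\to\X$. But $C(\X)\simeq C(\X')$ by excision and induction, so every class is zero.
\end{proof}

\subsection{Rational and $p$-adic coefficients}
For proper $\X$ let $M(\X)$ be the rational motivic cohomology of weight $n$ defined by Bouis \cite{Bou}, and let $\bq^c(n)$ be Bloch's complex of $n$-dimensional cycles. The latter is $\bq(d-n)[2d]$ if $\X$ is regular of dimension $d$. Put
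\begin{gather*}
M'(\X)=R\Hom(R\Gamma(\X,\bq^c(n)),\bq)[-1],\\
T(\X)=R\Gamma(\X_\bq,L\Omega^{<n}),\qquad V^+(\X)=R\Gamma(\X(\bc),(2\pi i)^n\bq)^{G_\br}.
\end{gather*}
The functors $M'$ and $V^+$ are excisive. By Lemma \ref{sheaf}, $T_c(\X)$ is de Rham cohomology with compact support of $\X_\bq$ modulo the $n$-th step of Deligne's Hodge filtration. By the same lemma and \cite[Thm.\ B]{Bou}, $M^\ex$ is the weight $n$ part of rational homotopy $K$-theory. Hence $M_c(\X)$ is the cohomology of the Beilinson motive $f_!\bq(n)$, where $f:\X\to\Spec\bz$ \cite{CD}.

Again for proper $\X$, let $R\Gamma(\X,\bz_p(n))$ be the syntomic cohomology of \cite[\S8.4]{BL}, and put
\[R\Gamma_c(\X,\bz_p(n))=[R\Gamma(\X,\bz_p(n))\to R\Gamma(\X_\br,\bz_p(n))].\]
As in \cite{FM,BF}, \'etale cohomology with compact support includes this condition at infinity. The gluing triangle of \cite[\S8.4]{BL} then reads
\begin{equation}\label{glue}
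R\Gamma_c(\X[1/p],\bz_p(n))\to R\Gamma_c(\X,\bz_p(n))\to\bz_p(n)(\hat\X).
\end{equation}
Put $S(\X)=R\Gamma(\X,\bz_p(n))[1/p]$ and $\hat S(\X)=\bq_p(n)(\hat\X)$. The first term of (\ref{glue}) and the cohomology of $\X_\br$ are excisive, so $S^\nil=\hat S^\nil$.

Let $\hat F^n(\X)$ be the $n$-th step of the Hodge completed derived de Rham cohomology of $\X_{\bq_p}$. There is a map $c:\hat S\to\hat F^n$ induced by $\gamma$, and a boundary map $\partial:T_p[-1]\to\hat F^n$.

\begin{lem}\label{nil}
The maps $c^\nil$ and $\partial^\nil$ are isomorphisms, and
\begin{equation}\label{good}
(c^\nil)^{-1}\partial^\nil:T_p^\nil[-1]\xrightarrow{\sim}S^\nil
\end{equation}
is equal to $\exp^\nil$.
\end{lem}

\begin{proof}
The cone of $\partial$ is algebraic de Rham cohomology \cite{Bh}, and the cone of $\exp$ is built from rigid cohomology. Both are excisive, so $\partial^\nil$ and $\exp^\nil$ are isomorphisms. In the proof of Proposition \ref{exp}, the composite of $\exp$ with the projection to $N^nB$ is the boundary map $(B/N^n)[-1]\to N^nB$. The map $c$ factors through this projection, so $c\circ\exp=\partial$.
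\end{proof}

By \cite[Thm.\ B]{Bou}, the same two maps over $\bq$ give Goodwillie's isomorphism $T^\nil[-1]\simeq M^\nil$. So (\ref{good}) is defined over $\bq$.

\subsection{Assumptions}\label{assumptions}
Let $K'$ be the $K$-theory of coherent sheaves and $K^{Sel}$ the $p$-completion of Selmer $K$-theory \cite{Cl}. For proper $\X$, the complexes $M(\X)[2n]$ and $S(\X)[2n]$ are natural direct summands of $K(\X)_\bq$ and $K^{Sel}(\X)_\bq$, by the Adams splitting of the motivic filtrations \cite{Bou,Kim}. By the Riemann-Roch theorem, $R\Gamma(\X,\bq^c(n))[-2n]$ is a natural direct summand of $K'(\X)_\bq$.

The functor $(\mathcal E,\mathcal F)\mapsto R\Gamma(\X,\mathcal E\otimes\mathcal F)$ and the trace $H^3(\Spec\bz,\bq_p(1))\cong\bq_p$ give a pairing
\begin{equation}\label{pairing}
K^{Sel}(\X)\otimes K'(\X)\to K^{Sel}(\bz)\to\bq_p[-1].
\end{equation}
Its restriction to $K(\X)\otimes K'(\X)$ is canonically null, since $K(\bz)$ is connective. We pass to the summands and to compact support.

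Both conjectures below include the assertion that $M_c(\X)$ and $M'_c(\X)$ have finite dimensional total cohomology.

\begin{conj} ${\bf L}_p(\X,n)$
The resulting sequence $M_c(\X)_{\bq_p}\to S_c(\X)\to M'_c(\X)_{\bq_p}$ is an exact triangle.
\end{conj}

Real Deligne cohomology of $f_!\bq(n)$ is $R\Gamma_{\mathcal D,c}(\X)=[V_c^+(\X)_\br\to T_c(\X)_\br]$.

\begin{conj} ${\bf B}(\X,n)$
The Arakelov intersection pairing induces an isomorphism
\[[M_c(\X)_\br\to R\Gamma_{\mathcal D,c}(\X)]\simeq M'_c(\X)_\br[1].\]
\end{conj}

The first is the conjecture of Tate and of Bloch and Kato on $p$-adic regulators. The second is Beilinson's conjecture, in the form given by Scholbach \cite{Sch} for motives over $\bz$. By (\ref{loc}), each of them holds for all three of $\X$, $\Y$, $\X\setminus\Y$ once it holds for two.

\subsection{The fundamental line}
Define
\begin{align*}
\Delta_f(\X,n)&=\det M_c\otimes\det M'_c\otimes{\det}^{-1}V_c^+\otimes\det T_c,\\
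\Delta_p(\X,n)&=\det S_c\otimes{\det}^{-1}V^+_{c,\bq_p}\otimes\det T_{c,\bq_p}.
\end{align*}
The second line is defined unconditionally, since $S_c$ is perfect by (\ref{exptri}) and (\ref{glue}). These two triangles and the identity of $\det R\Gamma_{rig,c}(\X_{\bF_p})$ give
\[\vartheta_p:\Delta_p(\X,n)\cong\det R\Gamma_c(\X[1/p],\bq_p(n))\otimes\det\hat S_c\otimes\det T_{c,\bq_p}\cong\det R\Gamma_c(\X[1/p],\bq_p(n)).\]
Conjecture ${\bf L}_p(\X,n)$ gives $\Delta_f(\X,n)_{\bq_p}\cong\Delta_p(\X,n)$. Conjecture ${\bf B}(\X,n)$ gives a trivialization $\vartheta_\infty$ of $\Delta_f(\X,n)_\br$. All of these are multiplicative with respect to (\ref{loc}).

Let $(\cP,\cZ)$ be an lci compactification of $\X$. Then $T(\cP,\cZ)$ is perfect, hence so is $T^\nil(\cP,\cZ)$. Cancelling $S^\nil$ against $T_p^\nil$ by (\ref{good}) gives
\begin{equation}\label{cancel}
\det R\Gamma_c(\cP,\cZ;\bq_p(n))\otimes\det T_p(\cP,\cZ)\cong\Delta_p(\X,n).
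\end{equation}

\begin{defn}
We regard (\ref{lattice}) as an integral structure on $\Delta_p(\X,n)$ by means of (\ref{cancel}).
\end{defn}

This definition does not use the exponential map. Since (\ref{good}) is defined over $\bq$, the rational structure $\Delta_f$ can equally be formed with $M(\cP,\cZ)$ and $T(\cP,\cZ)$ in place of $M_c$ and $T_c$.

For $G=1$, (P3) shows that the second factor of (\ref{lattice}) is $C_\infty\cdot\det R\Gamma(\cP,\cZ;L\Omega^{<n}_{-/\bz})_{\bz_p}$, where
\[C_\infty=\prod_{0\leq i<n}(n-1-i)!^{(-1)^i\chi_i},\qquad\chi_i=\chi\bigl(R\Gamma(\cP,\cZ;\wedge^iL)_\bq\bigr).\]
For regular schemes this is the formula of \cite[\S1.2]{Mo}.

\section{Zeta-values}\label{sec5}

\subsection{The two conjectures}
Let $G$ act freely on $\X$; the case $G=1$ is included. We write $\zeta(\X,s)$ for the function with values in the centre of $\bc[G]$ whose components are the Artin $L$-functions of $\X\to\X/G$, normalized as in \cite{BF}.

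Make the standard assumptions and fix an embedding $\br\to\bc_p$. Then $\zeta^*(\X,n)$ is an element of $K_1(\bc_p[G])$, and
\[z(\X,n)=\vartheta_\infty(\zeta^*(\X,n)^{-1})\]
is a trivialization of $\Delta_p(\X,n)_{\bc_p}$. We say that it \emph{generates} an integral structure if it comes from a trivialization over $\bz_p[G]$.

\begin{conj} ${\bf W}_p(\X,n)$
The element $z(\X,n)$ generates $\Delta(\X/\bs,n)_p$. For $G\neq1$ this means $\Delta(\cP,\cZ;n)_p$, for an lci compactification which is tame at $p$.
\end{conj}

\begin{conj} ${\bf T}_p(\X,n)$
The element $\vartheta_p(z(\X,n))$ generates $\det R\Gamma_c(\X[1/p],\bz_p(n))$.
\end{conj}

The full conjectures are the conjunctions over all $p$ and all embeddings. The equivalences below hold for each prime and each embedding separately.

\subsection{Compatibility with the Tamagawa number conjecture}

\begin{proof}[Proof of Theorem \ref{thmC}]
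The triangle (\ref{glue}) for the pair $(\cP,\cZ)$ is
\[R\Gamma_c(\X[1/p],\bz_p(n))\to R\Gamma_c(\cP,\cZ;\bz_p(n))\to\bz_p(n)(\hat\cP,\hat\cZ).\]
Its first term is perfect over $\bz_p[G]$ because the action on $\X$ is free \cite{Fl}. Its last term and $(D\{n\}/N^n)(\cP,\cZ)$ are perfect by Lemma \ref{tame} and Theorem \ref{local}. So both complexes in (\ref{lattice}) are perfect, and
\[\Delta(\cP,\cZ;n)_p\cong\det R\Gamma_c(\X[1/p],\bz_p(n))\otimes\det\bz_p(n)(\hat\cP,\hat\cZ)\otimes\det(D\{n\}/N^n)(\cP,\cZ).\]

Consider the map from the triangle (\ref{exptri}) to its excisive version. It is an isomorphism on the third term. By Lemma \ref{nil} its fibre on the first two terms is the isomorphism (\ref{good}), which is the one used in (\ref{cancel}). Hence $\vartheta_p$ is the identity on the first factor above, tensored with the trivialization (\ref{triv}) of the other two. That trivialization is integral by Theorem \ref{local}. This proves (\ref{key}) over $\bz_p[G]$, and the equivalence of the two conjectures follows.
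\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Identity (\ref{key}) is the case $G=1$ of Theorem \ref{thmC}. It shows that the lattices
\[\vartheta_p^{-1}\bigl({\det}_{\bz_p}R\Gamma_c(\X[1/p],\bz_p(n))\bigr)\]
satisfy a). They satisfy b) because $\vartheta_p$ is multiplicative and \'etale cohomology has integral localization triangles.

Every arithmetic scheme has a finite filtration by closed subschemes with affine differences, and affine schemes have lci compactifications. So a) and b) determine the family. In particular $\vartheta_p$ maps $\Delta(\X/\bs,n)_p$ onto the lattice in ${\bf T}_p(\X,n)$ for every $\X$, which proves Theorem \ref{thmB}.
\end{proof}

\subsection{Relationship with earlier formulations}\label{earlier}

\begin{prop}\label{smooth}
Let $\X$ be smooth projective over a number ring or a finite field, connected of dimension $d$. Assume the conjectures ${\bf L}(\overline\X_{et},n)$, ${\bf L}(\overline\X_{et},d-n)$ and ${\bf B}(\X,n)$ of \cite{FM}. Then ${\bf L}_p(\X,n)$ holds, and $\Delta(\X/\bs,n)_p$ is the $p$-completion of (\ref{line}). Over a number ring, ${\bf T}_p(\X,n)$ is the Tamagawa number conjecture for $h(\X_\bq)(n)$ as stated in \cite[\S5.6]{FM}.
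\end{prop}

\begin{proof}
On such a scheme the syntomic complex modulo $p^r$ is the \'etale complex $\bz/p^r(n)$ used in \cite{FM}, by \cite{Ge2,BM}. So $R\Gamma_c(\X,\bz_p(n))=R\Gamma_{W,c}(\X,\bz(n))_{\bz_p}$ by \cite[\S\S3.5, 5.6]{FM}.

We check that (\ref{pairing}) is the Artin-Verdier pairing. Here $K'(\X)=K(\X)$, and the pairing is $(x,y)\mapsto f_*(xy)$. In our summands $x$ has weight $n$, and $y$ is a class of weight $d-n$ times a Todd class. Since $H^{2m+1}(\X,\bq_p(m))=0$ for $m>d$, the product $xy$ is the cup product in $H^{2d+1}(\X,\bq_p(d))$. On this line $f_*$ is the trace map, because both are compatible with push-forward from a closed point.

So the sequence in ${\bf L}_p(\X,n)$ is the decomposition of \cite[\S3.4]{FM} tensored with $\bq_p$, and the rational structures agree. Finally, by Remark \ref{bk} and the crystalline comparison theorem, (\ref{exptri}) is the sum of the shifted triangles which define local $f$-cohomology. So $\vartheta_p$ is the isomorphism of the same name in \cite[\S5.6]{FM}.
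\end{proof}

In this situation one can also apply Theorem \ref{local} with $Z$ the reduced special fibre. Together with \cite{Mo2} this gives $c_p(\X,n)\equiv C_\infty^{-1}$ modulo $\bz_p^\times$ for the local correction factor of \cite[\S5.4]{FM}, which is the formula of \cite{FKM}. Thus Theorem \ref{thmB} contains the main theorem of \cite{FM} with its semisimplicity hypothesis removed.

\begin{rem}\label{fpr}\rm
For arbitrary $\X$ put $V^i=H^i_c(\X_{\bar\bq},\bq_p(n))$. Let $\Sigma\ni p$ be a finite set of primes outside which all $R^if_!\bq_p$ are lisse. At $\ell\in\Sigma$ the local conditions of \cite{FPR} use $(V^i)^{I_\ell}$, or $D_{cris}(V^i)$ if $\ell=p$. Ours use the twisted cohomology with compact support of the fibre, as the Euler factors of $\zeta(\X,s)$ require.

Suppose that Frobenius has no eigenvalue $1$ on any of these spaces. For weight reasons this holds if $n<0$ or $n>\dim\X$. By Remark \ref{bk}, both local conditions then reduce to zero at $\ell\neq p$ and to the Bloch-Kato exponential at $p$. For an acyclic complex $[H\xrightarrow{1-\varphi}H]$, the trivializations given by the identity and by acyclicity differ by the Euler factor. So ${\bf T}_p(\X,n)$ is the conjecture of \cite{FPR,BF} for the mixed motive $h_c(\X_\bq)(n)$, written with its $\Sigma$-truncated $L$-function. As in \cite{FM}, the motivic cohomology of $\X$ serves as motivic $f$-cohomology.
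\end{rem}

\subsection{Proven cases and examples}

\begin{prop}\label{finite}
Let $G=1$ and let $\X$ be an arithmetic scheme over $\bF_\ell$ satisfying ${\bf B}(\X,n)$ and ${\bf L}_p(\X,n)$. Then ${\bf W}_p(\X,n)$ holds.
\end{prop}

\begin{proof}
Here $T_c=V_c^+=0$ and $S_c=[H\xrightarrow{1-\varphi}H]$. The complex $H$ is the twisted geometric \'etale cohomology with compact support if $\ell\neq p$, and rigid cohomology with compact support if $\ell=p$. By Theorem \ref{thmA}, $\Delta(\X/\bs,n)_p$ is generated by the element $\delta$ given by the identity of $\det H$.

Let $\eta\in H^1(\bF_\ell,\bz_p)$ be the canonical generator and $\iota:M_c[-1]\to M'_c$ the intersection pairing over $\bF_\ell$. Both pairings of section \ref{assumptions} factor through $\Spec\bF_\ell$. Therefore the map in ${\bf B}(\X,n)$ is $\log\ell\cdot\iota$, and the composite
\[M_{c,\bq_p}[-1]\xrightarrow{\cup\eta}S_c\to M'_{c,\bq_p}\]
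is $\pm\iota$. The assumptions now give $H^i(S_c)=H^i(M_c)_{\bq_p}\oplus\eta\cup H^{i-1}(M_c)_{\bq_p}$. So $\cup\eta$ makes $H^*(S_c)$ an acyclic complex, which means that $1-\varphi$ is semisimple at zero. Moreover $\vartheta_\infty$ is the trivialization defined by $\log\ell\cdot\eta$.

The trivializations defined by $\eta$ and by the identity differ by the determinant of $1-\varphi$ on a complement of its kernel. By the trace formula, this determinant and the power of $\log\ell$ combine to give $\delta=\pm z(\X,n)$.
\end{proof}

\begin{cor}
Suppose that all arithmetic schemes satisfy the standard assumptions for $n$ and $p$. Then the truth of ${\bf W}_p(\X,n)$ only depends on $\X_\bq$. It holds for all $\X$ if and only if ${\bf T}_p$ holds for one model of each smooth projective variety over $\bq$.
\end{cor}

\begin{proof}
The ratio of $z(\X,n)$ to a generator of $\Delta(\X/\bs,n)_p$ lies in $\bc_p^\times/\bz_p^\times$. It is multiplicative by Theorem \ref{thmA}, and trivial over finite fields by Proposition \ref{finite}. So it factors through the Grothendieck group of varieties over $\bq$, which is generated by smooth projective varieties. Now apply Theorem \ref{thmB}.
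\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
By (\ref{loc}) and Theorem \ref{thmA} b), the assertion holds for all three of $\X$, $\Y$, $\X\setminus\Y$ once it holds for two. So we only need to treat projective spaces. They satisfy the hypotheses of Proposition \ref{smooth}, by the projective bundle formula and the case of number rings and finite fields \cite[\S5.8]{FM}. Over $\bF_q$ we conclude by Proposition \ref{finite}. Over $\co_F$ the motive is a sum of Tate motives of $F$. For abelian $F$ the Tamagawa number conjecture for these is known at all primes \cite{BG,HK,Fl2,BF2}, and Theorem \ref{thmB} applies.
\end{proof}

For an equivariant example let $L/F$ be a tamely ramified Galois extension of number fields with group $G$. Let $\cP=\Spec\co_L$, and let $\cZ$ be any $G$-stable effective divisor containing the ramified primes. Then $(\cP,\cZ)$ is tame at every $p$. For $n\neq0,1$, Theorem \ref{thmC} and Remark \ref{fpr} show that the conjunction of the ${\bf W}_p(\cP\setminus\cZ,n)$ is equivalent to the conjecture of Burns and Flach for $h^0(\Spec L)(n)$ and $\bz[G]$. It therefore holds if $L/\bq$ is abelian \cite{BG,Fl2,BF2}.

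\end{document}
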